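\documentclass{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\renewcommand{\L}{\mathscr{L}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\PPn}{\mathcal{PP}_n}
\newcommand{\PBn}{\mathcal{PB}_n}
\newcommand{\Bn}{\mathcal{B}_n}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\Jn}{\mathcal{J}_n}
\newcommand{\AJn}{\mathcal{AJ}_n}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}
\newcommand{\genset}[1]{\langle#1\rangle}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Maximal subsemigroups of the ideals of finite diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

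\begin{document}
\maketitle

\begin{abstract}
East, Kumar, Mitchell, and Wilson classified the maximal subsemigroups of nine families of diagram monoids, including the partition, Brauer, Jones, and Motzkin monoids. We extend their classification to every ideal of these monoids. For the two inverse families we count the maximal subsemigroups exactly. For the other seven we show that their number is $\exp(d\,(\log d)^{O(1)})$, uniformly in the degree and the rank $r$, where $d$ is a sum of two Stirling numbers or a number of lattice walks in a strip. For the Brauer and partial Brauer monoids this estimate requires $r+2$ to be a suitable prime power, and we prove a weaker one in general. We also find the order of magnitude of the logarithm of the corresponding number for the ideals of the full transformation monoid.
\end{abstract}

\tableofcontents

\section{Introduction, definitions, and summary of results}

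The \emph{maximal subsemigroups} of a semigroup are the maximal members, under containment, of its set of proper subsemigroups. The forms that they can take in a finite semigroup were found by Graham, Graham, and Rhodes~\cite{GGR}, and Donoven, Mitchell, and Wilson~\cite{DMW} turned that description into an algorithm. On this basis, East, Kumar, Mitchell, and Wilson~\cite{EKMW} described and counted the maximal subsemigroups of many monoids of transformations and of nine families of diagram monoids.

For monoids of transformations, the same problem has also been studied for ideals. See~\cite{YY} for the full transformation monoid, and~\cite{DFK,DK} for monoids that preserve an order or an orientation. Generating sets for ideals of diagram monoids were studied in~\cite{DEG,EG}. As far as we know, the maximal subsemigroups of these ideals have not been determined, beyond what follows from~\cite{EKMW} by deleting a trivial group of units.

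In this paper we treat every proper ideal of all nine families. The description is a fairly direct application of~\cite{DMW,GGR}, and the main difficulty is the count. In~\cite{EKMW} one counts the maximal independent subsets of a graph that is either very small or close to a path. An ideal has no units to reduce the size of this graph, and the graph records all the ways in which two half-diagrams can be glued without loss of rank. We bound its induced matchings from below by explicit constructions, and from above by the ranks of matrices. The two bounds nearly agree.

Section~\ref{sec-general} contains the general results that we need, Section~\ref{sec-T} concerns the full transformation monoid, and Section~\ref{sec-diagram} concerns diagram monoids. The remainder of this section fixes notation and summarises the results.

\subsection{Background and preliminaries for arbitrary semigroups}

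We follow~\cite{Howie} for Green's relations $\L$, $\R$, $\H$, and $\J$. We write $m(I)$ for the number of maximal subsemigroups of a finite semigroup $I$. The complement of a maximal subsemigroup lies in a single $\J$-class~\cite{GGR}, from which the subsemigroup is said to \emph{arise}. The \emph{Graham--Houghton graph} of a regular $\J$-class is the bipartite graph whose two \emph{sides} are its set of $\L$-classes and its set of $\R$-classes, with $L$ adjacent to $R$ when $L\cap R$ is a group.

The number of maximal independent subsets of a graph $\Delta$ is denoted by $\mu(\Delta)$. An \emph{induced matching} is a set of disjoint edges whose ends span no further edges. We write $[n]=\{1,\ldots,n\}$, and $\stir nr$ for the number of partitions of $[n]$ into $r$ blocks. Logarithms are natural unless a base is shown.

\subsection{Diagram monoids --- definitions}

Throughout, $n\geq3$. The \emph{partition monoid} $\Pn$ consists of the partitions of $[n]\cup[n]'$, drawn with $[n]$ above $[n]'$. To form $\alpha\beta$, identify the lower row of $\alpha$ with the upper row of $\beta$, take connected components, and delete the middle row. A block meeting both rows is \emph{transverse}, and the \emph{rank} is the number of transverse blocks. The group of units is the symmetric group $\Sym_n$. As in~\cite{EKMW}, we consider the following submonoids.
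\begin{itemize}
\item The \emph{partial Brauer monoid} $\PBn$ and the \emph{Brauer monoid} $\Bn$, in which every block has size at most $2$ and exactly $2$, respectively.
\item The \emph{planar partition}, \emph{Motzkin}, and \emph{Jones monoids} $\PPn$, $\Mn$, and $\Jn$, consisting of the elements of $\Pn$, $\PBn$, and $\Bn$ that can be drawn without crossings.
\item The \emph{annular Jones monoid} $\AJn=\{\theta^i\beta\theta^j:\beta\in\Jn,\ i,j\in\mathbb Z\}$, where $\theta=(1\ 2\ \ldots\ n)$.
\item The \emph{dual symmetric inverse monoid} $\mathcal I_n^*$, in which all blocks are transverse, and the \emph{uniform block bijection monoid} $\mathfrak F_n$, in which each block has equally many points in the two rows.
\end{itemize}
There is an isomorphism $\PPn\to\mathcal J_{2n}$ that doubles rank~\cite{HR}, so $\PPn$ needs no separate treatment.

Let $S$ be one of these monoids other than $\mathfrak F_n$. Its $\J$-classes are the non-empty sets $J_r$ of elements of rank $r$, and its ideals are the sets $I_r$ of elements of rank at most $r$. We always assume that $J_r\neq\varnothing$, and we put $c=n-r$.

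A \emph{half} of rank $r$ is a partition of $[n]$ with $r$ of its blocks marked. An element of $J_r$ has an upper half and a lower half, obtained by restricting to a row and marking what remains of the transverse blocks. The elements with upper half $u$ form an $\R$-class $R_u$, and those with lower half $u$ form an $\L$-class $L_u$. Two halves $u$ and $v$ are \emph{compatible}, written $u\sim v$, if each block of their join contains either no marked block, or exactly one marked block of $u$ and exactly one of $v$. Then
\[u\sim v\iff L_uR_v\subseteq J_r\iff L_u\cap R_v\text{ is a group}.\]
See~\cite{DEG,EG,EKMW} for these standard facts. We write $\Delta_r$ for the Graham--Houghton graph of $J_r$, and $\mu=\mu(\Delta_r)$.

In a half of $\PBn$, the marked singletons are \emph{defects}, the unmarked singletons are \emph{blanks}, and the blocks of size $2$ are \emph{arcs}. It is a half of $\Mn$ when no two arcs cross and no arc encloses a defect. The halves of $\Bn$ and $\Jn$ are those of $\PBn$ and $\Mn$ without blanks, and the halves of $\AJn$ are the cyclic shifts of those of $\Jn$.

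\subsection{Summary of results}

The maximal subsemigroups of the ideals are described in Theorems~\ref{thm-description} and~\ref{thm-inverse}. To state how many there are, let $W_\ell(n,r)$ be the number of walks $0=\omega(0),\omega(1),\ldots,\omega(n)=r$ in $\{0,\ldots,\ell-2\}$ with steps $\pm1$. Let $W'_\ell(n,r)$ be the number of such walks when the step $0$ is also allowed, so that
\begin{equation}\label{eq-W}
W'_\ell(n,r)=\sum_j\binom njW_\ell(j,r).
\end{equation}
We omit the subscript when $\ell=r+2$, that is, when the walks are confined to $\{0,\ldots,r\}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
\toprule
Monoid & Ranks & $d$ & $\lim d^{1/n}$ for fixed $r$ & Result\\
\midrule
$\Pn$ & $1\le r\le n-1$ & $\stir nr+\stir n{r+1}$ & $r+1$ & Theorem~\ref{thm-P}\\
$\PPn$ & $1\le r\le n-1$ & $W(2n,2r)$ & $4\cos^2\frac{\pi}{2r+2}$ & Theorem~\ref{thm-planar}\\
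$\Jn$, $\AJn$ & $2\le r\le n-2$ & $W(n,r)$ & $2\cos\frac{\pi}{r+2}$ & Theorem~\ref{thm-planar}\\
$\Mn$ & $1\le r\le n-1$ & $W'(n,r)$ & $1+2\cos\frac{\pi}{r+2}$ & Theorem~\ref{thm-planar}\\
$\Bn$ & $2\le r\le n-2$ & $W(n,r)$ & $2\cos\frac{\pi}{r+2}$ & Theorem~\ref{thm-B}\\
$\PBn$ & $1\le r\le n-2$ & $W'(n,r)$ & $1+2\cos\frac{\pi}{r+2}$ & Theorem~\ref{thm-B}\\
\bottomrule
\end{tabular}
\caption{The quantity $d$ in Theorem~\ref{thm-main}. For $\Jn$, $\AJn$, and $\Bn$ we have $n\equiv r\pmod2$. The proper ideals not listed are minimal ideals, which are rectangular bands, and the ideal $I_{n-1}$ of $\PBn$. Theorem~\ref{thm-description} counts these exactly.}
\label{tab}
\end{table}

\begin{thm}\label{thm-main}
Let $S$, $r$, and $d$ be as in a row of Table~\ref{tab}. If $S=\Bn$, suppose that $r+2$ is a power of an odd prime, and if $S=\PBn$, suppose that $r+2$ is a prime power. Then
\[\log\log m(I_r)=\log d+O(\log\log d)\qquad\text{as }d\to\infty,\]
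with an absolute implied constant. Without these two suppositions, $\log\log m(I_r)\sim\log d$ as $r\to\infty$, uniformly in $n$.
\end{thm}

For example, $W(n,3)$ is the Fibonacci number $F_{n-1}$ for odd $n$. So the ideal $I_3$ of $\Bn$ has $\exp(F_{n-1}n^{O(1)})$ maximal subsemigroups, as does the ideal $I_3$ of $\Jn$, although the former has superexponentially many $\R$-classes. Sharper counts for some large ideals appear in Proposition~\ref{prop-large}.

We do not obtain an exact formula for $m(I_r)$ in general. Moreover, Theorem~\ref{thm-main} does not determine the growth of $\log m(I_r)$ for $\Bn$ or $\PBn$ at a fixed rank that fails the arithmetic condition. The first such ranks are $2$ for $\Bn$ and $4$ for $\PBn$. In the former case, Theorem~\ref{thm-B} places the exponential growth rate between $\sqrt2$ and $(1+\sqrt5)/2$. Of the monoids of transformations in~\cite{EKMW}, we consider only the full transformation monoid.

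\section{The maximal subsemigroups arising from a maximal $\J$-class}\label{sec-general}

If $J$ is a maximal $\J$-class of $I$, then $I\setminus J$ is an ideal or is empty. Hence the maximal subsemigroups arising from $J$ correspond to those of the principal factor of $J$ that contain $0$. The latter are known, and we obtain the following.

\begin{prop}[{\cite[Theorem 4]{Graham}, \cite[Sections 1 and 2]{DMW}}]\label{prop-graham}
Let $J$ be a regular maximal $\J$-class of a finite semigroup $I$, with $|J|>1$, Graham--Houghton graph $\Delta$, and group $\H$-class $G$. The maximal subsemigroups arising from $J$ are:
\begin{enumerate}
\item the union of $I\setminus J$ with the classes in a maximal independent subset of $\Delta$ that is not a side;
\item $I\setminus X$, where $X$ is a vertex of $\Delta$ with no neighbour of degree $1$; and
\item those that meet every $\H$-class of $J$.
\end{enumerate}
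If $\Delta$ is connected, then those in \textup{(c)} correspond bijectively to the maximal subgroups of $G$ that contain every element of $G$ that is a product of idempotents of $J$. If $\Delta$ consists of $N$ disjoint edges, identify $J$ with the non-zero part $[N]\times G\times[N]$ of a Brandt semigroup. Then those in \textup{(c)} are the sets
\begin{equation}\label{eq-brandt}
(I\setminus J)\cup\{(i,g_i^{-1}vg_j,j):i,j\in[N],\ v\in V\},
\end{equation}
one for each maximal subgroup $V$ of $G$ and each choice of cosets $Vg_2,\ldots,Vg_N$, where $g_1=1$.
\end{prop}

In the last case, the total number of maximal subsemigroups arising from $J$ is therefore
\[b(G,N)=2^N-2+\sum_{V\text{ maximal in }G}|G:V|^{N-1}.\]
If $I$ is generated by idempotents, or $G$ is trivial, then there are none of type (c).

The next lemma collects our tools for estimating $\mu(\Delta)$. Bounds of the kind in part (a) go back to~\cite{Alekseev,FHT}.

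\begin{lem}\label{lem-count}
Let $\Delta$ be a bipartite graph with sides $U$ and $V$, and let $t$ be the largest size of an induced matching.
\begin{enumerate}
\item We have $2^t\le\mu(\Delta)\le\sum_{i\le t}\binom{|U|}i\le(|U|+1)^t$.
\item If a $U\times V$ matrix over a field is non-zero precisely at the edges, then $t$ is at most its rank.
\item Suppose that each vertex $x$ is assigned a subset $Q(x)$ of an $N$-element set, and that $u\in U$ and $v\in V$ are adjacent if and only if $Q(u)\cap Q(v)\ne\varnothing$. Then $\mu(\Delta)\le2^N$.
\end{enumerate}
\end{lem}

\begin{proof}
For $A\subseteq U$, let $A^\perp$ be the set of vertices of $V$ with no neighbour in $A$. A maximal independent subset is determined by its intersection with $V$, and these intersections are exactly the sets $A^\perp$.

The subsets of the $U$-ends of an induced matching give distinct sets $A^\perp$. Conversely, suppose that $A$ is minimal for a given $A^\perp$. Then each $u\in A$ has a neighbour that is adjacent to no other member of $A$, so $|A|\le t$. This proves (a). For (b), an induced matching gives a non-singular diagonal submatrix. For (c), the set $A^\perp$ depends only on $\bigcup_{u\in A}Q(u)$.
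\end{proof}

\section{The full transformation monoid}\label{sec-T}

Let $2\le r\le n-1$, and let $K(n,r)$ be the semigroup of maps $[n]\to[n]$ whose image has at most $r$ points. Its maximal subsemigroups were described in~\cite{YY}, and here we estimate their number. The Graham--Houghton graph $\Delta$ of its greatest $\J$-class joins each $r$-subset of $[n]$ to the partitions of which it is a transversal.

\begin{thm}\label{thm-T}
We have $m(K(n,r))=\mu(\Delta)+\binom nr+\stir nr-2$, and for all $0<\varepsilon<1$,
\[(1-\varepsilon)\binom{n-1}{r-1}\log\Big(1+\frac{\varepsilon n}r\Big)\le\log\mu(\Delta)\le\binom{n-1}{r-1}\log\frac{en}r.\]
In particular, the upper bound is always of the correct order of magnitude, and it is asymptotically exact when $r=o(n)$. When $n-r=o(n)$, we have $\log_2\mu(\Delta)\sim\binom nr$.
\end{thm}

\begin{proof}
The semigroup $K(n,r)$ is generated by its idempotents of rank $r$~\cite{HM}, and every vertex of $\Delta$ has degree at least $2$. The formula follows from Proposition~\ref{prop-graham}.

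Lov\'asz~\cite{Lovasz} proved that a family of $r$-subsets of $[n]$ has at most $t=\binom{n-1}{r-1}$ members if each member is the only transversal, within the family, of some partition into $r$ blocks. So induced matchings have at most $t$ edges, and Lemma~\ref{lem-count}(a) gives $\mu(\Delta)\le(e\binom nr/t)^t=(en/r)^t$.

For the lower bound, fix a set $Z\subseteq[n]$ of size $z$. Let $f$ be any function from the $(r-1)$-subsets of $[n]\setminus Z$ to $Z\cup\{*\}$, and put $A_f=\{C\cup\{f(C)\}:f(C)\ne*\}$. Suppose that $y\in Z$ and $y\neq f(C)$, and let $D$ be obtained from $C$ by deleting one point. Consider the partition whose blocks are the singletons of $D$, the set
\[Y=\{y\}\cup\{x\notin D\cup Z:f(D\cup\{x\})=y\},\]
and the set of remaining points. It has $C\cup\{y\}$ as a transversal. A transversal in $A_f$ would have the form $D\cup\{x,f(D\cup\{x\})\}$, but the last two points are either both in $Y$ or both outside $Y$. So the partition lies in $A_f^\perp$. It follows that $A_f^\perp$ determines $f$, whence
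\[\mu(\Delta)\ge(z+1)^{\binom{n-z}{r-1}}.\]
For $z=\lceil\varepsilon n/r\rceil$ we have
\[\binom{n-z}{r-1}\Big/t=\prod_{i=1}^{z-1}\Big(1-\frac{r-1}{n-i}\Big)\geq1-\frac{(z-1)(r-1)}{n-z+1}\geq1-\varepsilon,\]
which gives the stated bound. Finally, $z=1$ gives $\frac rn\binom nr\le\log_2\mu(\Delta)\le\binom nr$.
\end{proof}

\section{Diagram monoids}\label{sec-diagram}

We first describe the maximal subsemigroups in the non-inverse cases, and then estimate $\mu$ for each monoid in turn. We write $t$ for the largest size of an induced matching in $\Delta_r$. A half of rank $r$ is determined by the $c$ points that are not minima of marked blocks, together with the minimum of the block of each. So there are at most $n^{2c}$ halves, and Lemma~\ref{lem-count}(a) gives
\begin{equation}\label{eq-t}
t\le\log_2\mu\le\kappa t,\qquad\text{where }\kappa=2c\log_2(n+1).
\end{equation}

\subsection{The maximal subsemigroups of $I_r$}

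Call a half \emph{lonely} if it is compatible only with itself. Call a half of $\PBn$ \emph{primitive} if it has no blanks, and a half of $\Mn$ \emph{primitive} if each of its blanks is enclosed by an arc.

\begin{thm}\label{thm-description}
Let $S\in\{\Pn,\PBn,\Bn,\Mn,\Jn,\AJn\}$ and $r<n$. The maximal subsemigroups of $I_r$ are:
\begin{enumerate}
\item the union of $I_r\setminus J_r$ with the classes in a maximal independent subset of $\Delta_r$ that is not a side;
\item $I_r\setminus R_u$ and $I_r\setminus L_u$, for each half $u$ of rank $r$ that is not lonely;
\item $I_r\setminus R_w$ and $I_r\setminus L_w$, for each primitive half $w$ of rank $r-1$, if $S\in\{\PBn,\Mn\}$ and $r\ge1$;
\item the set obtained from $I_r$ by deleting the elements of rank $r$ that have a block $\{i,j'\}$ with $i-j$ odd, if $S=\AJn$ and $r$ is even and positive; and
\item the sets~\eqref{eq-brandt} with $J=J_r$, $G=\Sym_{n-1}$, and $N=n$, if $S=\PBn$ and $r=n-1$.
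\end{enumerate}
The lonely halves of rank $r<n$ are the halves of $\PBn$ of rank $n-1$, and the $\binom{r+1}{c}$ halves of $\Mn$ with no arcs and no two consecutive blanks.

In particular, a minimal ideal with $N$ $\R$-classes has $2N$ maximal subsemigroups, and the ideal $I_{n-1}$ of $\PBn$ has $b(\Sym_{n-1},n)+n(n-1)$. In all other cases $m(I_r)=\mu+O(n^{2c+2})$ and $m(I_r)\geq\mu-2$.
\end{thm}

We use two published results. Every proper ideal $I_r$ of $\Pn$, $\Bn$, or $\Jn$ is generated by its idempotents of rank $r$~\cite{EG}. The ideal $I_r$ of $\PBn$ is generated by its idempotents when $r\le n-2$~\cite{DEG}. The following lemma is close to the analysis of generating sets in~\cite{DEG}.

\begin{lem}\label{lem-primitive}
Let $S\in\{\PBn,\Mn\}$ and $0\le s\le n-2$. Suppose that a subsemigroup $T$ of $S$ contains $J_{s+1}$, and meets $R_w$ and $L_w$ for each primitive half $w$ of rank $s$. Then $J_s\subseteq T$. Furthermore, if $s\le n-3$, then $J_s\subseteq\genset{J_{s+1}\cup J_{s+2}}$.
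\end{lem}

\begin{proof}
Suppose first that neither half of $\gamma\in J_s$ is primitive. In each half, change a blank into a defect, choosing an unenclosed blank if $S=\Mn$. Say that the new defects are the $i$th from the left in the upper half, and the $j$th in the lower half. By symmetry, assume that $i\le j$. Put $A=[s+2]\setminus\{j+1\}$ and $B=[s+2]\setminus\{i\}$. Then $A\setminus B$ consists of the $i$th point of $A$, and $B\setminus A$ of the $j$th point of $B$. Hence $\gamma=\alpha\beta$, where $\alpha,\beta\in J_{s+1}$ have the modified halves on the outside, and the arc-free halves with defect sets $A$ and $B$ on the inside. So $\gamma\in T$.

Thus $T$ meets every $\R$-class $R_w$ of $J_s$, say in an element $\gamma$ with lower half $y$. Let $y^\circ$ be the arc-free half with the same defects as $y$, and fix an arc-free half $z$ of rank $s$. Neither is primitive, and $y\sim y^\circ$. By Green's Lemma,
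\[R_w\cap L_z=\gamma(R_{y^\circ}\cap L_z)\subseteq T.\]
Dually, $R_z\cap L_{w'}\subseteq T$ for every $w'$. The products of these sets cover $J_s$.

Now let $s\le n-3$, and let $w$ be primitive of rank $s$. Then $w$ has an arc, and if $S=\Mn$ we choose an outermost one. Change its ends into defects, say the $i$th and $j$th. Let $\alpha\in J_{s+2}$ have this upper half, with its defects joined in order to $1',\ldots,(s+2)'$. Let $\beta\in J_{s+1}$ have an upper half with the arc $\{i,j\}$ and with defect set $[s+3]\setminus\{i,j\}$. Then $\alpha\beta\in R_w$. This, its dual, and the first assertion prove the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-description}]
We begin with the lonely halves. If $r=0$, then all halves are compatible and there are at least two, so let $r\geq1$. In $\Pn$, we obtain a different compatible half by merging an unmarked block into a marked one or, if there is no unmarked block, by splitting off an unmarked singleton. In $\Bn$, $\Jn$, and $\AJn$, we may replace a defect $i$ and an arc $\{j,k\}$ by the arc $\{i,j\}$ and the defect $k$, choosing $i$ next to $j$ in the last two cases. In $\PBn$ and $\Mn$, an arc may be replaced by two blanks. A half without arcs is compatible precisely with the halves that have the same defects, so it is lonely if and only if no arc can be added to it. This gives the stated list.

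Compatibility is reflexive and symmetric, so $R_u$ or $L_u$ has a neighbour of degree $1$ if and only if $u$ is lonely. Thus parts (a) and (b) of Proposition~\ref{prop-graham} give (a) and (b).

Next consider the maximal subsemigroups arising from $J_r$ that meet every $\H$-class. The ideals of $\Mn$ are $\H$-trivial. By the results quoted above, it remains to consider $I_{n-1}$ in $\PBn$, which gives (e), and the ideals of $\AJn$. In $\AJn$ the groups are trivial for $r\le1$, and cyclic of order $r$ for $r\geq2$. Let $r\geq2$. The graph $\Delta_r$ of $\Jn$ is connected, since $I_r$ is generated by idempotents there. Its $n$ cyclic shifts cover the graph of $\AJn$. Consecutive shifts overlap, because a half of $\Jn$ with a defect at $n$ is still planar after one shift. So the graph of $\AJn$ is connected.

Consider the halves with arcs $\{r+3,r+4\},\ldots,\{n-1,n\}$ and one further arc $\{i,i+1\}$, where $i$ is taken modulo $r+2$. Let $e_i$ be the idempotent whose two halves equal the $i$th of these. Following the transverse blocks shows that $e_1e_2\cdots e_{r+2}e_1$ shifts the $r$ defects of $e_1$ cyclically by two places. By Proposition~\ref{prop-graham}(c), there is therefore no maximal subsemigroup of the present type if $r$ is odd, and at most one if $r$ is even. In the latter case $n$ is even. Then the two ends of an arc have opposite parity, as do cyclically consecutive defects. Hence the set in (d) is a subsemigroup containing exactly half of each $\H$-class of $J_r$, and it is the required maximal subsemigroup.

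It remains to consider the $\J$-classes below $J_r$. For $\Pn$, $\Bn$, and $\Jn$ we have $I_r=\genset{J_r}$. The same holds for $\AJn$, since powers of $\theta$ can be absorbed into the outer factors. So these $\J$-classes contribute nothing. For $\PBn$ and $\Mn$, Lemma~\ref{lem-primitive} shows that only $J_{r-1}$ can contribute.

Let $w$ be primitive of rank $r-1$, and suppose that $\alpha,\beta\in I_r$ and $\alpha\beta\in R_w$. If $\alpha$ had rank $r$, then exactly one of its upper defects would become a blank of $w$, and in $\Mn$ this blank would be unenclosed. So $\alpha$ has rank $r-1$, whence $\alpha\in R_w$. Thus $I_r\setminus R_w$ is a subsemigroup, and dually so is $I_r\setminus L_w$. None of these sets contains another. By Lemma~\ref{lem-primitive}, every proper subsemigroup containing $I_r\setminus J_{r-1}$ lies in one of them. This gives (c).

The counts follow, since $\mu=2$ for a minimal ideal, and $\PBn$ has $\binom n2$ primitive halves of rank $n-2$.
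\end{proof}

\subsection{The partition monoid $\Pn$}

The upper bound below uses vectors from the familiar action of the partition algebra on tensor space; see~\cite{HR}.

\begin{thm}\label{thm-P}
Let $S=\Pn$ and $1\le r\le n-1$, and put $d=\stir nr+\stir n{r+1}$. Then $d/(c+1)^5\le\log_2\mu\le\kappa d$.
\end{thm}

\begin{proof}
By~\eqref{eq-t}, it suffices to show that $d/(c+1)^5\le t\le d$.

For each half $u$, order its marked blocks, and define a function $x_u$ on the colourings $f:[n]\to\{0,\ldots,r\}$ as follows. Suppose that $f$ is constant on the blocks of $u$, and gives distinct colours $f_1,\ldots,f_r$ to the marked blocks. Let $f_0$ be the remaining colour, and let $x_u(f)$ be the sign of the permutation $(f_0,f_1,\ldots,f_r)$. In all other cases let $x_u(f)=0$.

Consider $\sum_fx_u(f)x_v(f)$. If $u\sim v$, then there are non-zero terms and they are all equal. If a block of the join contains two marked blocks of the same half, then every term is zero. In the remaining case, some block of the join contains just one marked block, say of $u$. Recolouring that block of the join with the colour $f_0$ associated with $u$ is a sign-reversing involution on the non-zero terms. So the sum is non-zero if and only if $u\sim v$.

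Permuting the colours multiplies each $x_u$ by the sign of the permutation, and $x_u$ vanishes on colourings that use fewer than $r$ colours. Hence the functions $x_u$ span a rational space of dimension at most $d$. By Lemma~\ref{lem-count}(b), $t\le d$.

For the lower bound, let a \emph{datum} $D$ consist of a partition of $[n]$ into $r$ blocks, together with a red--blue colouring of the pairs of consecutive members of the block $Y$ with the greatest minimum. We call these pairs \emph{edges}, and we write $\mathcal C$ for the set of the other $r-1$ blocks. There are as many colourings as subsets of $Y\setminus\{\min Y\}$. Splitting off a non-empty such subset produces each partition into $r+1$ blocks exactly once. So there are $d$ data.

Put $a=\min Y$ and $z=\max Y$. Let $u(D)$ consist of the members of $\mathcal C$, all marked, and the red components of $Y$, with the one containing $a$ marked. Define $v(D)$ in the same way from $\mathcal C$ and the blue components, marking the one containing $z$. Then $u(D)\sim v(D)$.

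Let $E(D)$ be the set of segments $[i,i+1]$ spanned by red edges. Record the five numbers $a$, $z$, $|E(D)|$, the number of red edges, and the number of blue edges. Since $a\geq r$, each takes at most $c+1$ values. It therefore suffices to prove that $D=D'$ whenever $D$ and $D'$ have the same five numbers and $u(D)\sim v(D')$.

Each member of $\mathcal C$ contains a point less than $a$, so it meets a member of $\mathcal C'$, and conversely. Thus the two remaining marked blocks lie in one block $Z$ of the join, and $Z\subseteq Y\cap Y'$. This block contains $a$ and $z$, and it is connected by red edges of $D$ and blue edges of $D'$. Every segment between $a$ and $z$ is therefore spanned by such an edge lying in $Z$. Hence $E(D')\subseteq E(D)$, and so $E(D')=E(D)$.

Now each segment is spanned by exactly one edge that is red in $D$ or blue in $D'$. So all of these edges lie in $Z$. It follows that the red edges of $D'$ subdivide those of $D$, and that the blue edges of $D$ subdivide those of $D'$. As the numbers of edges agree, $Y=Y'$ and the colourings coincide. Finally, $\mathcal C$ and $\mathcal C'$ partition the same set, and each member of one meets only one member of the other. So $\mathcal C=\mathcal C'$.
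\end{proof}

\subsection{The Jones, annular Jones, and Motzkin monoids}

\begin{thm}\label{thm-planar}
Let $1\le r<n$.
\begin{enumerate}
\item If $S=\Jn$, then $W(n,r)/(2c^2)\le\log_2\mu\le W(n,r)$.
\item If $S=\AJn$, then $W(n,r)/(2c^2)\le\log_2\mu\le\kappa W(n,r)$.
\item If $S=\Mn$, then $W'(n,r)/(2c^2)\le\log_2\mu\le W'(n,r)$.
\end{enumerate}
\end{thm}

Let $u$ and $v$ be halves of $\PBn$ of rank $r$. Their arcs together form paths and cycles. We call the cycles \emph{loops}, and denote their number by $\lp(u,v)$. A \emph{through path} is a path, possibly a single point, from a defect of $u$ to a defect of $v$. Thus $u\sim v$ if and only if there are $r$ through paths.

A vector $\sigma\in\{-1,0,1\}^n$ \emph{fits} $u$ if it equals $1$ on the defects, equals $0$ on the blanks, and has sum zero on each arc. A walk fits $u$ if its vector of steps does.

\begin{lem}\label{lem-fit}
We have $u\sim v$ if and only if some vector fits both $u$ and $v$. In that case, there is such a vector whose support is the union of the through paths. If $u\sim v$ and neither half has blanks, then exactly $2^{\lp(u,v)}$ vectors in $\{\pm1\}^n$ fit both.
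\end{lem}

\begin{proof}
Suppose that $\sigma$ fits both halves. Its values alternate between $1$ and $-1$ along the path that starts at a defect of $u$. That path cannot end at a blank. Nor can it end at another defect of $u$, since it would arrive after an odd number of arcs. So it is a through path.

Conversely, suppose that $u\sim v$. Each through path has an even number of arcs, so we may alternate signs along it and put $0$ elsewhere. If there are no blanks, then all other components are loops, and each loop has two alternating choices of sign.
\end{proof}

\begin{lem}\label{lem-lower}
Let $1\le r<n$. Then $t\geq W(n,r)/(2c^2)$ for $\Jn$, and $t\geq W'(n,r)/(2c^2)$ for $\Mn$.
\end{lem}

\begin{proof}
Let $\omega$ be a walk counted by $W'(n,r)$. For $j\in[r]$, the steps $i_1<\cdots<i_{2s+1}$ between heights $j-1$ and $j$ go alternately up and down, starting and finishing upwards. Give $u(\omega)$ the arcs $\{i_1,i_2\},\ldots,\{i_{2s-1},i_{2s}\}$ and the defect $i_{2s+1}$. Give $v(\omega)$ the defect $i_1$ and the arcs $\{i_2,i_3\},\ldots,\{i_{2s},i_{2s+1}\}$. Do this for every $j$, and make the steps equal to $0$ blanks in both halves.

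The arcs of $u(\omega)$ span excursions of $\omega$ above a level, and those of $v(\omega)$ span excursions below a level. So both are halves of $\Mn$, and of $\Jn$ if no step is $0$. Each $j$ gives a through path, so $u(\omega)\sim v(\omega)$.

Suppose that $u(\omega)\sim v(\omega')$. Let $\sigma$ fit both halves, and put $x(i)=\sigma_1+\cdots+\sigma_i$. Then
\[\omega(i)-x(i)=\sum(1-\sigma_a)\qquad\text{and}\qquad x(i)-\omega'(i)=\sum(1+\sigma_a),\]
where the sums run over the arcs $\{a,b\}$ with $a\le i<b$ of $u(\omega)$ and of $v(\omega')$, respectively. Hence $\omega'\le\omega$ pointwise. Each half has at most $c/2$ arcs, and each arc satisfies $b-a<c$ because it encloses no defect. Therefore
\[0\le\sum_i\omega(i)-\sum_i\omega'(i)<2c^2,\]
and the difference is $0$ only if $\omega=\omega'$. So the walks whose sums of heights lie in one residue class modulo $2c^2$ give an induced matching.
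\end{proof}

Let $\Gamma(\delta)$ be the matrix indexed by the halves of $\Jn$ of rank $r$, whose $(u,v)$ entry is $\delta^{\lp(u,v)}$ if $u\sim v$ and $0$ otherwise. The next lemma is a form of the path model of the Temperley--Lieb algebra~\cite{GHJ}, and we include its proof. The ranks of such matrices are studied, for a different purpose, in~\cite{KST}.

\begin{lem}\label{lem-gram}
Let $r\geq1$, and let $\zeta\in\mathbb C$ be such that $\zeta^2$ has finite order $\ell\geq r+2$. Then $\Gamma(\zeta+\zeta^{-1})=XX^{T}$, where the columns of $X$ are indexed by the walks counted by $W_\ell(n,r)$, and $X(u,\omega)=0$ unless $\omega$ fits $u$.
\end{lem}

\begin{proof}
Put $\delta=\zeta+\zeta^{-1}$ and $s_j=\zeta^{j+1}-\zeta^{-j-1}$. Then $s_{j-1}+s_{j+1}=\delta s_j$. Also $s_{-1}=s_{\ell-1}=0$, while $s_j\neq0$ for $0\le j\le\ell-2$. Fix square roots $\tau_j$ of the $s_j$. If $\omega$ fits $u$, let $X(u,\omega)$ be the product of $\tau_{\omega(a)}/\tau_{\omega(a-1)}$ over the arcs $\{a<b\}$ of $u$.

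If $u\not\sim v$, then $\sum_\omega X(u,\omega)X(v,\omega)=0$ by Lemma~\ref{lem-fit}. Suppose that $u\sim v$. Draw the arcs of $u$ as semicircles above a line and those of $v$ below it, and extend the defects vertically to infinity. A walk fitting both halves amounts to an assignment of heights in $\{0,\ldots,\ell-2\}$ to the regions, such that heights differ by $1$ across each curve and the unbounded regions have heights $0,\ldots,r$ from left to right.

Orient a curve, and let $i$ and $j$ be the heights on its left and right. Each of its semicircles contributes $\tau_i/\tau_j$ if it turns left, and $\tau_j/\tau_i$ if it turns right. A through curve has total turning zero, so it contributes $1$. A loop turns once, so it contributes $s_{\rm in}/s_{\rm out}$, where the subscripts are the heights just inside and outside it. Summing over the height inside an innermost loop gives $(s_{j-1}+s_{j+1})/s_j=\delta$, where $j$ is the height outside. Removing the loops one at a time, we obtain $\delta^{\lp(u,v)}$.
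\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-planar}]
Compatibility does not depend on the ambient monoid. So all three lower bounds follow from Lemma~\ref{lem-lower} and~\eqref{eq-t}.

Take $\zeta=e^{\pi i/(r+2)}$, so that $\delta=\zeta+\zeta^{-1}\ne0$. By Lemmas~\ref{lem-fit} and~\ref{lem-gram}, two halves of $\Jn$ are compatible if and only if some walk counted by $W(n,r)$ fits both. Now Lemma~\ref{lem-count}(c) gives (a).

For compatible halves of $\Mn$, draw the same picture, and take the vector of Lemma~\ref{lem-fit} that is supported on the through paths. Its $i$th partial sum is the number of through curves lying to the left of the point $i+\frac12$, so it lies in $\{0,\ldots,r\}$. Thus compatibility is equivalent to the existence of a common walk counted by $W'(n,r)$, and (c) follows in the same way.

For (b) we pass from annular to planar diagrams by means of tangles, as in~\cite{GL}. Choose $A$ with $-A^2-A^{-2}=\delta$. The Kauffman bracket~\cite{Kauffman} expands a tangle diagram as a linear combination of crossing-free diagrams, with each closed loop replaced by the factor $\delta$. An isotopy changes the expansion only by a power of $-A^3$. For a tangle with $r$ upper and $r$ lower ends, let $\phi$ be the coefficient of the identity. The other crossing-free diagrams span an ideal. So $\phi$ is multiplicative, is non-zero on braids, and vanishes on tangles that factor through fewer than $r$ points.

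Given halves $u$ and $v$ of $\AJn$, draw $u$ without crossings on the upper part of a vertical cylinder, and $v$ on the lower part. Place the $n$ common points, and the outer ends of the defects, on the front of the cylinder. Viewed from the front, this is a tangle $T(u,v)$. Expand its upper and lower parts separately, and discard the terms in which two outer ends of one part are joined. This shows that the matrix with entries $\phi(T(u,v))$ has the form $C\,\Gamma(\delta)\,C'$. By Lemma~\ref{lem-gram}, its rank is at most $W(n,r)$.

If $u\sim v$, then $T(u,v)$ consists of a braid and of loops that bound discs in the cylinder, so $\phi(T(u,v))\neq0$. If $u\not\sim v$, then some curve joins two upper ends. An innermost such curve cuts off a disc of the cylinder that contains nothing but loops. After removing these loops and composing with a braid, that curve becomes an unlinked arc at the top, so $\phi(T(u,v))=0$. Now (b) follows from Lemma~\ref{lem-count}(b) and~\eqref{eq-t}.
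\end{proof}

\subsection{The Brauer monoid $\Bn$ and the partial Brauer monoid $\PBn$}

When arcs may cross, the path model no longer applies directly. It does apply after reduction modulo a prime. Ranks modulo $2$ were used for a related problem about Hamiltonian cycles by Cygan, Kratsch, and Nederlof~\cite{CKN}. The rank estimate below is in effect a known fact about two-row Specht modules; compare~\cite{Mathieu}.

\begin{thm}\label{thm-B}
Let $1\le r<n$, and let $q\geq r+2$ be a power of a prime $p$.
\begin{enumerate}
\item If $S=\Bn$ and $p$ is odd, then $W(n,r)/(2c^2)\le\log_2\mu\le\kappa W_q(n,r)$.
\item If $S=\PBn$, then $W'(n,r)/(2c^2)\le\log_2\mu\le\kappa W'_q(n,r)$.
\end{enumerate}
\end{thm}

\begin{proof}
The lower bounds follow from Lemma~\ref{lem-lower}.

For a half $u$ of $\Bn$, define $F_u=\prod(X_a-X_b)\in\mathbb Z[X_1,\ldots,X_n]$, with one factor for each arc. This is determined up to sign. Use the bilinear form for which the monomials are orthonormal. The monomials of $F_u$ correspond to the vectors in $\{\pm1\}^n$ that fit $u$, through the positions of the entries $-1$. Changing the signs on a loop affects equally many factors of $F_u$ and of $F_v$. So Lemma~\ref{lem-fit} gives
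\begin{equation}\label{eq-form}
\langle F_u,F_v\rangle=\begin{cases}\pm2^{\lp(u,v)}&\text{if }u\sim v,\\0&\text{otherwise.}\end{cases}
\end{equation}

We claim that this matrix has rank at most $W_q(n,r)$ modulo $p$. An arc of a half of $\Jn$ has one odd end and one even end. If we always put the odd end first, then the sign of a monomial in $F_u$ does not depend on $u$. So the submatrix indexed by the halves of $\Jn$ is $\Gamma(2)$.

Every $F_u$ is an integer combination of the polynomials of halves of $\Jn$, by the classical identities
\begin{align*}
(X_i-X_k)(X_j-X_l)&=(X_i-X_j)(X_k-X_l)+(X_i-X_l)(X_j-X_k),\\
X_i-X_k&=(X_i-X_j)+(X_j-X_k),
\end{align*}
where $i<j<k<l$. The first removes a crossing, and the second removes an arc that encloses a defect $j$. The process terminates, since each step decreases the sum of $\sqrt{|a-b|}$ over the arcs. Thus the matrix~\eqref{eq-form} equals $C\,\Gamma(2)\,C^T$ for an integer matrix $C$.

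Let $\zeta$ be a root of unity of order $q$ if $p$ is odd, and of order $2q$ if $p=2$. Then $\zeta^2$ has order $q$. By Lemma~\ref{lem-gram}, all minors of $\Gamma(\zeta+\zeta^{-1})$ of size $W_q(n,r)+1$ vanish. The ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_p$ with $\zeta\mapsto1$ sends this matrix to $\Gamma(2)$. The claim follows.

If $p$ is odd, then the non-zero entries of~\eqref{eq-form} remain non-zero modulo $p$. So $t\le W_q(n,r)$, and~\eqref{eq-t} gives (a).

For (b), let the pairs $(u_i,v_i)$ form an induced matching for $\PBn$. Let $Z_i$ be the set of points on the through paths of $(u_i,v_i)$. Fix $Z\subseteq[n]$, and consider the indices $i$ with $Z_i=Z$. For these, $Z$ is a union of blocks of $u_i$ and of $v_i$. The restrictions to $Z$ are halves of rank $r$ without blanks, and $u_i|_Z\sim v_j|_Z$ if and only if $u_i\sim v_j$. Moreover $\lp(u_i|_Z,v_i|_Z)=0$. So the restrictions index a diagonal submatrix of~\eqref{eq-form}, in degree $|Z|$, whose diagonal entries are $\pm1$. For every $p$, including $p=2$, there are therefore at most $W_q(|Z|,r)$ such indices. Summing over $Z$ and using~\eqref{eq-W}, we obtain $t\le W'_q(n,r)$.
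\end{proof}

For large $r$, the choice of $q$ hardly matters.

\begin{lem}\label{lem-wide}
For each $\varepsilon>0$ there is $r_0$ such that $\binom{r+2k}k\le W(r+2k,r)^{1+\varepsilon}$ for all $r\geq r_0$ and $k\geq0$.
\end{lem}

\begin{proof}
Put $n=r+2k$ and $L=\lfloor\sqrt r\rfloor$. Consider walks from $0$ to $r$ that begin and end with $L$ upward steps. Suppose that the remaining steps are divided into blocks, each having at most $L$ downward steps and at least as many upward as downward steps. Such a walk stays in $\{0,\ldots,r\}$.

If $k\le L$ and $r$ is large, a single block gives $W(n,r)\geq\binom{n-2L}k\geq2^{-k}\binom nk$. This suffices, since $\binom nk\geq L^k$.

If $k>L$, put $s=\lceil k/L\rceil$, $j=\lfloor k/s\rfloor$, and $e=\lfloor(r-2L)/s\rfloor$. Use $s$ blocks, each with $j$ downward and $j+e$ upward steps. Arrange the remaining steps in a fixed way, as down--up pairs and single upward steps. This gives $W(n,r)\geq\binom{2j+e}j^s$, where $sj=(1-O(1/L))k$ and $s(j+e)=(1-O(1/L))(k+r)$.

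The function $\Phi(x,y)=(x+y)\log(x+y)-x\log x-y\log y$ is increasing in each variable and homogeneous of degree $1$. By Stirling's formula, $0\le\Phi(x,y)-\log\binom{x+y}x=O(\log2x)$ for integers $1\le x\le y$. Hence
\[\log W(n,r)\geq(1-O(1/L))\,\Phi(k,k+r)-O(k\log L/L).\]
This suffices, since $\Phi(k,k+r)$ is at least both $\log\binom nk$ and $k\log4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may omit $\PPn$. In the other rows of Table~\ref{tab} we have $d\geq r$ and $d\geq2^{c/2}$. For $\Pn$ these follow from $\stir nr\geq r$ and from the data with $Y=\{r,\ldots,n\}$. For the walks, one obtains $r$ examples by taking all the extra steps at a single level. One obtains $2^{c/2}$ examples by taking them among three consecutive heights, or among two if the step $0$ is allowed.

Thus $c$ and $\log n$ are $O(\log d)$, and so $\kappa$ and $\log(n^{2c+2})$ are $O(\log^2d)$. Theorem~\ref{thm-description}, together with Theorems~\ref{thm-P}, \ref{thm-planar}, and~\ref{thm-B} for $q=r+2$, shows that $\log m(I_r)$ lies between constant multiples of $d/\log^5d$ and $d\log^2d$ when $d$ is large. This is the first assertion.

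The lower bounds did not use the arithmetic condition. For the upper bounds in general, take any odd prime $q\geq r+2$. When $r\geq r_0$, Lemma~\ref{lem-wide} gives $W_q(j,r)\le W(j,r)^{1+\varepsilon}$ for all $j$. By~\eqref{eq-W}, also $W'_q(n,r)\le W'(n,r)^{1+\varepsilon}$. The second assertion follows.
\end{proof}

\subsection{The dual symmetric inverse monoid $\mathcal I_n^*$ and the uniform block bijection monoid $\mathfrak F_n$}

These monoids are inverse, so their Graham--Houghton graphs consist of disjoint edges. The elements of $\mathfrak F_n$ have the form $e_Pg$, where $g\in\Sym_n$ and $e_P$ is the idempotent associated with a partition $P$ of $[n]$. We have $e_Pe_Q=e_{P\vee Q}$ and $g^{-1}e_Pg=e_{Pg}$; see~\cite{FitzGerald}.

The $\J$-classes $J_\lambda$ of $\mathfrak F_n$ are indexed by the integer partitions $\lambda$ of $n$, where $\lambda$ is the \emph{type} of $P$, that is, its list of block sizes. If $\lambda$ has $a_i$ parts equal to $i$, then $J_\lambda$ has group $G_\lambda=\prod_i\Sym_{a_i}$, and it has $N_\lambda=n!/\prod_i(i!^{a_i}a_i!)$ $\R$-classes. The ideals are the sets $I_\Lambda=\bigcup_{\lambda\in\Lambda}J_\lambda$, where $\Lambda$ is closed under merging parts.

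Call $\lambda\in\Lambda$ \emph{maximal} if no splitting of one of its parts in two stays in $\Lambda$. Call it \emph{exceptional} if it has exactly one part equal to $2$, and splitting this part is the one and only splitting that stays in $\Lambda$.

\begin{thm}\label{thm-inverse}
\begin{enumerate}
\item For $2\le r\le n-1$, the maximal subsemigroups of the ideal $I_r$ of $\mathcal I_n^*$ are those of Proposition~\ref{prop-graham} for $J=J_r$. There are $b(\Sym_r,\stir nr)$ of them.
\item Let $I_\Lambda$ be an ideal of $\mathfrak F_n$ with more than one element. Its maximal subsemigroups are those of Proposition~\ref{prop-graham} for $J=J_\lambda$ with $\lambda$ maximal, and the sets $I_\Lambda\setminus J_\lambda$ with $\lambda$ exceptional. Their number is the sum of $b(G_\lambda,N_\lambda)$ over the maximal $\lambda$, plus the number of exceptional $\lambda$.
\end{enumerate}
\end{thm}

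\begin{proof}
(a) It suffices to show that $J_s\subseteq J_{s+1}J_{s+1}$ for $1\le s\le n-2$. Given $\gamma\in J_s$, split one block of its upper half and one block of its lower half. Choose two distinct partitions $P$ and $Q$ of $[n]$ into $s+1$ blocks, whose join has $s$ blocks. If the two split blocks belong to the same block of $\gamma$, let $P$ and $Q$ split the same block of $P\vee Q$. Otherwise let them split different blocks. Both choices are possible because $n\geq s+2$. Then $\gamma=\alpha\beta$ for suitable $\alpha,\beta\in J_{s+1}$ that have the split halves on the outside, and $P$ and $Q$ on the inside.

(b) Let $\lambda\in\Lambda$ be non-maximal, and let $P$ have type $\lambda$. Consider the partitions obtained by splitting one block of $P$ in two whose types lie in $\Lambda$. If there are two of them, $Q$ and $Q'$, then $e_Pg=e_Q(e_{Q'}g)$. So $J_\lambda$ is generated by higher $\J$-classes, and it contributes nothing.

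By symmetry among the points of a block and among blocks of equal size, there is just one such partition $Q$ precisely when $\lambda$ is exceptional. In that case, every proper refinement of $P$ with type in $\Lambda$ refines $Q$, so $P$ is not a join of such refinements. Hence $I_\Lambda\setminus J_\lambda$ is a subsemigroup. For $x=e_Ph$ and $g\in\Sym_n$ we have $gx=(ge_Q)x$, and similarly on the right. So adjoining any $x\in J_\lambda$ produces all of $\Sym_nx\Sym_n=J_\lambda$, and the subsemigroup is maximal.
\end{proof}

\subsection{Large ideals of $\Pn$ and $\Bn$}

We finish with three cases in which $m(I_r)$ itself can be found, exactly or asymptotically.

\begin{prop}\label{prop-large}
\begin{enumerate}
\item $\displaystyle m(\Pn\setminus\Sym_n)=2^{\binom n2}+\sum_{j=0}^{n-2}\binom nj(2^{n-j}-2)\,2^{\binom j2}+n^2+n-2$.
\item $m(\Bn\setminus\Sym_n)=2^n+n^2-3n-2$.
\item For fixed $k\geq1$, the ideal $I_{n-2k}$ of $\Bn$ has $(1+o(1))\,2^{\binom nk}$ maximal subsemigroups as $n\to\infty$.
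\end{enumerate}
\end{prop}

\begin{proof}
In each case Theorem~\ref{thm-description} gives $m(I_r)=\mu-2+2N$, where $N$ is the number of halves of rank $r$.

(a) The halves of rank $n-1$ correspond to the points $i$, which are unmarked singletons, and the pairs $ij$, which are marked blocks. Two distinct halves are compatible exactly when one is a point and the other is a pair containing it. For a maximal independent subset $K$, the sets $A=\{i:L_i\in K\}$ and $B=\{i:R_i\in K\}$ are disjoint. If a pair meets $A$ or $B$, then these sets decide which of $L_{ij}$ and $R_{ij}$, if either, lies in $K$. For any other pair, exactly one of the two lies in $K$.

If $A$ and $B$ are non-empty, then all choices for the other pairs are allowed. This gives the sum, with $j=n-|A\cup B|$. If $A$ or $B$ is empty, then $K$ contains exactly one of $L_{ij}$ and $R_{ij}$ for every pair. Each of the $2^{\binom n2}$ such choices extends uniquely to a maximal independent subset of this kind.

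(b) The halves correspond to pairs, and they are compatible when the pairs meet. So a maximal independent subset that is not a side consists of the pairs inside a set $A$ on one side, and the pairs inside its complement on the other, where $2\le|A|\le n-2$. There are $2^n-2n-2$ such sets $A$.

(c) Let $Q(u)$ be the family of $k$-sets that contain one end of each arc of $u$. By Lemma~\ref{lem-fit}, $u\sim v$ if and only if $Q(u)\cap Q(v)\neq\varnothing$. So $\mu\le2^{\binom nk}$.

Colour the $k$-sets red and blue, independently and uniformly at random. Each $k$-set lies in $\lfloor n/k\rfloor-1$ families $Q(u)$ that are otherwise pairwise disjoint, obtained by matching it with disjoint $k$-sets. By a union bound, with probability $1-o(1)$ every $k$-set lies in a monochromatic $Q(u)$. For such a colouring, the classes $L_u$ with $Q(u)$ red and the classes $R_v$ with $Q(v)$ blue form a maximal independent subset. The colouring can be recovered from this subset, so $\mu\geq(1-o(1))2^{\binom nk}$. Finally, $N\le n^{2k}$ is negligible.
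\end{proof}

\end{document}
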